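\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remit}[theorem]{Remark}
\newenvironment{rem}{\begin{remit}\rm}{\end{remit}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\liet}{\mathbf{t}}
\newcommand{\lieg}{\mathbf{g}}
\newcommand{\bfl}{\mathbf{\Lambda}}
\newcommand{\bfu}{\mathbf{U}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\mone}{\mathcal{M}_{g,1}(c,\Lambda)}
\newcommand{\mb}{\mathcal{M}_{g,b}(c,\bfl)}
\newcommand{\ip}[1]{\langle #1\rangle}
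\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{A short proof of the Verlinde formula\\ for parabolic bundles with small weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=SU(n)$ and let $c$ be a generator of its centre. We give a short
proof of Jeffrey's theorem that the Verlinde formula computes the
Riemann-Roch numbers of the moduli spaces $\mb$ of parabolic bundles on a
Riemann surface of genus $g$ with $b$ marked points. The proof covers every
level and the whole chamber of weights around $0$. Apart from standard facts
about the moduli spaces, it rests on two elementary lemmas. One says that an
explicit bilinear form on $G^{2g}$ has determinant $\pm1$. The other is an
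induction using the residue theorem in one variable.
\end{abstract}

\section{Introduction}

Fix a compact Riemann surface of genus $g\ge1$ and coprime integers $n\ge2$
and $d$. Put $G=SU(n)$ and $c=e^{2\pi id/n}I$. Given points
$\bfl=(\Lambda^{(1)},\dots,\Lambda^{(b)})$ of the fundamental Weyl chamber,
let $\mb$ be the space of solutions, up to conjugation, of
$$\prod_{j=1}^g[p_j,q_j]=c\,\beta_1\cdots\beta_b,\qquad
p_j,q_j\in G,\quad \beta_s\mbox{ conjugate to }\exp\Lambda^{(s)}.$$
This is a moduli space of parabolic bundles \cite{MS}. For $b=0$ it is the
space $M(n,d)$ of stable bundles of rank $n$ with a fixed determinant of
degree $d$. Jeffrey showed that, for $\bfl$ in a neighbourhood of $0$, the
Riemann-Roch number of a prequantum line bundle on $\mb$ is given by the
Verlinde formula (\cite{J2}, Theorems 4.13 and 4.21). The purpose of this
paper is to give a simpler proof of that result, which is Theorem
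\ref{t:main} below.

The proof in \cite{J2} starts from the intersection pairings on $M(n,d)$,
which Jeffrey and Kirwan \cite{JK} computed by nonabelian localization. Other
proofs of the Verlinde formula use conformal blocks \cite{TUY,BL,F,Pa}, fixed
point formulas for loop group actions \cite{AMW1}, or the $K$-theory of the
stack of bundles \cite{TW}. The most elementary one known to us is that of
Szenes and Trapeznikova \cite{ST}. It compares wall-crossing in geometric
invariant theory with wall-crossing for iterated residues, and concludes with
Hecke correspondences. These methods reach weights, and often groups, that
are considered neither in \cite{J2} nor here.

The plan we follow is an older one: compute symplectic volumes, deduce
intersection pairings, and insert these in the Riemann-Roch formula. The
volume formula is due to Witten \cite{W}. Liu \cite{Liu} derived it from the
distribution of a product of commutators, and obtained pairings by
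differentiating it. Szenes \cite{Sz1}, extending work of Thaddeus \cite{Th}
in rank two, proposed that a single local functional should evaluate both
Witten's infinite sums and Verlinde's finite ones. He constructed it in
\cite{Sz2,Sz3}. Bismut and Labourie \cite{BiL} carried out the Riemann-Roch
computation for general groups. These are the closest predecessors of the
present paper.

Our contribution is to replace each of the two difficult steps in this plan by
a direct argument of about a page.
\begin{itemize}
\item Symplectic volume has been compared with Haar measure by means of
Reidemeister torsion \cite{W,Liu,BiL} or spinors \cite{AMW2}; related
determinant identities appear in \cite{Se}. We observe instead that the usual
$2$-form on $G^{2g}$ is the skew part of a bilinear form which factors into
triangular matrices (Lemma \ref{l:B}).
\item Szenes's theorems are proved with diagonal bases of hyperplane
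arrangements and partial fractions in several variables. We need only the
existence of his functional for $SU(n)$, and no formula for it. Existence
follows by summing over one variable at a time, because a simple boundedness
condition survives each step (Lemma \ref{l:res}). The infinite sums are then
limits of the finite ones.
\end{itemize}
There are two further economies. We expand characters into weights, so the
shift by $\rho$, which needs separate treatment in \cite{ST}, never carries
us across a wall. And we compute no normalizing constants: they are all fixed
at the end by the equation $\chi(M(n,d),\calo)=1$.

We quote the construction of the symplectic form, the first Chern class of
$M(n,d)$, and textbook results on compact groups, complex manifolds and
symplectic reduction at a regular value. No volume formula, intersection
pairing or multidimensional residue theorem is assumed.

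Section 2 fixes notation and recalls what we need about the moduli spaces.
Section 3 describes the fibration over $M(n,d)$ and computes the volume of
$\mone$. In Section 4 we construct the functional and express the pairings in
terms of it. Section 5 deduces the Verlinde formula, for $M(n,d)$ in Section
5.1 and for $\mb$ in Section 5.2.

\section{Review of the moduli spaces}

Let $T$ be the diagonal torus of $G$ and $W=S_n$ the Weyl group, with sign
character $\epsilon$. We give $\lieg$ the inner product
$\ip{\xi,\eta}=-\mathrm{tr}(\xi\eta)/4\pi^2$, and identify $\liet$
isometrically with $\{x\in\RR^n:\sum x_i=0\}$ by $x\mapsto2\pi i\diag(x)$.
The kernel of $\exp:\liet\to T$ is then the root lattice $Q$, and its dual is
the weight lattice $P$. We also view $\liet\otimes\CC$ as
$\CC^n/\CC(1,\dots,1)$ and $P$ as $\ZZ^n/\ZZ(1,\dots,1)$. The closed
fundamental Weyl chamber is $\liet_+$, there are $n_+=n(n-1)/2$ positive
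roots, and $\rho$ is half their sum. For $X\in\liet\otimes\CC$ and an integer
$r\ge1$ put
$$\cald(X)=\prod_{i<j}(X_i-X_j),\qquad
\cald_r(X)=\prod_{i<j}2r\sinh\frac{X_i-X_j}{2r}.$$
For a representation $V$ of $G$ put $\chi_V(X)=\sum_\eta e^{\ip{\eta,X}}$,
where $\eta$ runs over the weights of $V$ with multiplicity. The irreducible
representation with highest weight $\lambda$ is $V_\lambda$.

\begin{definition}
A point $x\in\liet$ is {\em generic} if $x_I=\sum_{i\in I}x_i$ is not an
integer for any proper nonempty subset $I\subset\{1,\dots,n\}$. Two generic
points lie in the same {\em chamber} if all their integer parts
$\lfloor x_I\rfloor$ agree.
\end{definition}

Choose $\tc\in P$ with $\exp\tc=c$. Then $n\tc\in Q$, and $w\tc-\tc\in Q$ for
$w\in W$. Since $\tc_I\equiv|I|d/n$ modulo $\ZZ$, the point $\tc$ is generic.
Write its chamber as $\tc+U$. With braces denoting fractional parts, $U$ is
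given by the inequalities
$$-\{|I|d/n\}<x_I<1-\{|I|d/n\}.$$
So $U$ is a convex, $W$-invariant open neighbourhood of $0$, on which
$|x_i-x_j|<1$. Put
$$\bfu=\Bigl\{\bfl\in\liet_+^b:\ \sum_sw_s\Lambda^{(s)}\in U
\mbox{ for all }w_1,\dots,w_b\in W\Bigr\}.$$
This is the region of regular values considered in \cite{J2}, Remarks 3.3 and
4.19, with the walls located relative to $\tc$. Averaging over all but one of
the $w_s$ shows that each $\Lambda^{(s)}$ lies in $U$.

Let $Y=G^{2g}$, with coordinates $p_j,q_j$. Put
$\Phi_j=p_jq_jp_j^{-1}q_j^{-1}$, $\Phi=\Phi_1\cdots\Phi_g$ and
$Y_t=\Phi^{-1}(t)$. We abbreviate $M(n,d)=Y_c/G$ to $M$.

\begin{lemma}\label{l:free}
Let $\bfl\in\bfu$, and suppose that $\Phi(y)=c\beta_1\cdots\beta_b$ with
$\beta_s$ conjugate to $\exp\Lambda^{(s)}$. Then the stabilizer of
$(y,\beta)$ in $G$ is the centre $Z$.
\end{lemma}

\begin{pf}
Otherwise all the matrices preserve a proper nonzero subspace of $\CC^n$.
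Taking determinants on this subspace gives
$(\tc+\sum_sw_s\Lambda^{(s)})_I\in\ZZ$ for some $w_s\in W$ and some proper
nonempty $I$. This contradicts the definition of $\bfu$.
\end{pf}

It follows that $\mb$ is a compact manifold. It carries the Atiyah-Bott
symplectic form $\omega_\bfl$, which we denote by $\omega$ in the case of
$M$. We recall the explicit form it takes for $b=1$ (\cite{AMM}, Sections 5,
6 and 9). For a map $h:Y\to G$ write $\theta_h=h^{-1}dh$ and
$\bar\theta_h=dh\,h^{-1}$. For $\lieg$-valued $1$-forms $\alpha,\alpha'$
write $\alpha\otimes\alpha'$ for the bilinear form
$(u,v)\mapsto\ip{\alpha(u),\alpha'(v)}$. Set
\begin{equation}\label{e:A}
A=\sum_{j=1}^g\Bigl(\theta_{p_j}\otimes\bar\theta_{q_j}
+\bar\theta_{p_j}\otimes\theta_{q_j}
-\theta_{p_jq_j}\otimes\theta_{q_jp_j}
+\theta_{\Phi_1\cdots\Phi_{j-1}}\otimes\bar\theta_{\Phi_j}\Bigr).
\end{equation}
If $t=c\exp\Lambda$, then $\mone$ is the quotient of $Y_t$ by the centralizer
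of $t$. The pullback of $\omega_\Lambda$ to $Y_t$ is the restriction of the
skew part $\frac12(A(u,v)-A(v,u))$ of $A$.

\begin{theorem}[\cite{AB}, Section 9; \cite{DN}, Th\'eor\`eme F]\label{t:c1}
The space $(M,\omega)$ is a compact connected K\"ahler manifold of complex
dimension $N=(n^2-1)(g-1)$, and $c_1(M)=2n[\omega]$.
\end{theorem}

For $g=1$ this says that $M$ is a point \cite{At}.

Let $\kappa$ be the Chern-Weil map of the principal $G/Z$-bundle $Y_c\to M$.
It takes $W$-invariant power series in $X$ to $H^*(M,\CC)$. For a
representation $V$ of $G/Z$, the class $\kappa(\chi_V)$ is the Chern
character of the associated bundle or of its dual, according to the sign
chosen for $X$. We fix this sign in Corollary \ref{c:push}; it plays no role
in the next lemma.

\begin{lemma}\label{l:todd}
We have $\Td(M)=e^{n\omega}\kappa\bigl((\cald/\cald_1)^{2g-2}\bigr)$ and
$\int_M\Td(M)=1$.
\end{lemma}

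\begin{pf}
Left translation identifies $TY$ equivariantly with $Y\times\lieg^{2g}$. The
normal bundle of $Y_c$ and the tangent bundle along the orbits are both
$Y_c\times\lieg$. Hence $TM\oplus E^{\oplus2}\cong E^{\oplus2g}$ as real
bundles, where $E=Y_c\times_G\lieg$ (compare \cite{N}). Now use
$\hat A(E)=\kappa(\cald/\cald_1)$ and $\Td=e^{c_1/2}\hat A$. Since $c_1(M)$
is positive, Kodaira vanishing gives $\int_M\Td(M)=\chi(M,\calo)=1$.
\end{pf}

\section{Symplectic fibrations and volumes}

\subsection{The fibration over $M(n,d)$}

The following description is well known (see \cite{J1}, Theorem 6.1, for
$b=1$). We include the argument so as to cover all of $\bfu$.

\begin{prop}\label{p:fib}
Let $\bfl\in\bfu$, and let $\calo_\bfl$ be the product of the adjoint orbits
of the $\Lambda^{(s)}$. Then $\mb$ is diffeomorphic to the total space of
$\pi:Y_c\times_G\calo_\bfl\to M$, in such a way that
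$$[\omega_\bfl]=\pi^*[\omega]+[\Omega_\bfl],\qquad
\Td(\mb)=\pi^*\Td(M)\,\Td(T_{\rm vert}).$$
Here $[\Omega_\bfl]$ is induced by the equivariant Kirillov-Kostant form of
$\calo_\bfl$, and $T_{\rm vert}$ is the tangent bundle along the fibres.
\end{prop}

\begin{pf}
Consider
$$\Bigl\{(y,h,\beta)\in Y\times G^b\times G^b:\
\Phi(y)=c\prod_sh_s\beta_sh_s^{-1}\Bigr\}\Big/G,$$
where $G$ conjugates $y$ and multiplies each $h_s$ on the left. This is a
quasi-Hamiltonian $G^b$-space with moment map $\beta$, and its reduced spaces
are the $\mb$ (\cite{AMM}, Section 9; the central factor $c$ only translates
one component of the moment map). The exponential map is a diffeomorphism of
$\Ad(G)U$ onto its image. Over this image we therefore have an ordinary
Hamiltonian space, with moment map $\log\beta$ and the same reduced spaces
(\cite{AMM}, Section 3). Its zero level is $(Y_c\times G^b)/G$. By Lemma
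\ref{l:free}, $G^b/Z$ acts freely on the level of $\tau\bfl$ for
$0\le\tau\le1$.

By the normal form near a regular zero level \cite{GLS}, the reduced space at
$\tau\bfl$ for small $\tau>0$ is $Y_c\times_G\calo_\bfl$ with the minimal
coupling form. This form has class $\pi^*[\omega]+\tau[\Omega_\bfl]$ and has
the stated Todd class. For $0<\tau\le1$ the reduced spaces form a smooth
family of compact symplectic manifolds. In this family the Chern classes are
constant, and the symplectic class is affine in $\tau$ \cite{DH}. Now take
$\tau=1$.
\end{pf}

For a function $f$ of $X$ put $\Alt f(X)=\sum_w\epsilon(w)f(wX)$. Let
$$H_\Lambda(X)=\Alt\bigl(e^{\ip{\Lambda,X}}\bigr)/\cald(X),$$
which is an entire $W$-invariant function.

\begin{cor}\label{c:push}
If $\Lambda\in U\cap\liet_+$ is regular, then
\begin{equation}\label{e:pushvol}
\vol\mone=\int_Me^\omega\kappa(H_\Lambda).
\end{equation}
If $\bfl\in\bfu$, $k>0$ and each $\lambda^{(s)}=k\Lambda^{(s)}$ lies in $P$,
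then
\begin{equation}\label{e:pushrr}
\int_{\mb}e^{k\omega_\bfl}\Td(\mb)=\int_Me^{k\omega}\Td(M)\,\kappa(\chi_V),
\qquad V=\bigotimes_sV_{\lambda^{(s)}}.
\end{equation}
\end{cor}

\begin{pf}
Integrate over the fibres of $\pi$. The equivariant volume of a regular orbit
is $H_\Lambda$, by Harish-Chandra's formula. The equivariant Riemann-Roch
number of the orbit of any dominant weight $\lambda$ is $\chi_{V_\lambda}$,
by the Borel-Weil-Bott theorem. (See \cite{BGV}, Sections 7.5 and 8.2.)
Reversing the sign convention for moment maps replaces $X$ by $-X$ in both
integrals, for all $b$ and $\bfl$ at once. We choose the sign in $\kappa$ to
match the convention.
\end{pf}

\subsection{The volume of $\mone$}

Let $B$ be the sum of the form (\ref{e:A}) and the Riemannian metric of $Y$:
$$B=A+\sum_j(\theta_{p_j}\otimes\theta_{p_j}
+\theta_{q_j}\otimes\theta_{q_j}).$$
It has the same skew part as $A$. Put $D=\bar\theta_\Phi$. For $\xi\in\lieg$
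let $\xi_Y$ be the vector field generating conjugation by $\exp(\tau\xi)$.
Thus $\theta_h(\xi_Y)=\Ad_h^{-1}\xi-\xi$ for any word $h$ in the $p_j,q_j$,
and $D\xi_Y=\xi-\Ad_\Phi\xi$.

\begin{lemma}\label{l:B}
At every point of $Y$:
\begin{enumerate}
\item[(a)] the matrix of $B$ in an orthonormal basis has determinant $\pm1$;
\item[(b)] $B(u,v)+B(v,u)=\ip{Du,Dv}$;
\item[(c)] $B(\xi_Y,v)=\ip{\xi,Dv}$.
\end{enumerate}
\end{lemma}

\begin{pf}
First let $g=1$. We have
\begin{equation}\label{e:theta}
\theta_{pq}=\Ad_q^{-1}\theta_p+\theta_q,\qquad
\theta_{qp}=\theta_p+\Ad_p^{-1}\theta_q,\qquad
D=\Ad_{pq}(\theta_{pq}-\theta_{qp}).
\end{equation}
The first two identities give the factorization
\begin{equation}\label{e:factor}
B=(\theta_p-\theta_{pq})\otimes\theta_{qp}+\theta_{pq}\otimes\theta_q.
\end{equation}
Both $(\theta_p-\theta_{pq},\theta_{pq})$ and $(\theta_{qp},\theta_q)$ arise
from the isometry $(\theta_p,\theta_q):T_yY\to\lieg^2$ by unipotent block
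triangular substitutions. This proves (a).

For (b), evaluate all forms on one vector $u$. Adding the equations
$|\theta_{qp}-\theta_p|^2=|\theta_q|^2$ and
$|\theta_{pq}-\theta_q|^2=|\theta_p|^2$ gives
$$\ip{\theta_p,\theta_{qp}}+\ip{\theta_{pq},\theta_q}
={\textstyle\frac12}\bigl(|\theta_{pq}|^2+|\theta_{qp}|^2\bigr).$$
So $B(u,u)=\frac12|\theta_{pq}-\theta_{qp}|^2=\frac12|Du|^2$, and we
polarize.

For (c), equation (\ref{e:factor}) gives
$$B(\xi_Y,\cdot)=\ip{\xi,\ (\Ad_p-\Ad_{pq})\theta_{qp}
+(\Ad_{pq}-1)\theta_q}.$$
This equals $\ip{\xi,D}$, because
$\Ad_p\theta_{qp}-\theta_q=\Ad_p\theta_p=\Ad_{pq}(\theta_{pq}-\theta_q)$ by
(\ref{e:theta}).

For $g>1$, split off the last handle, so that $Y=Y'\times Y''$ and
$\Phi=\Phi'\Phi''$. Then
$$B=B'+B''+\theta_{\Phi'}\otimes D'',\qquad D=D'+\Ad_{\Phi'}D''.$$
The matrix of $B$ is block triangular, so (a) follows by induction. So does
(b), since $|D|^2=|D'|^2+|D''|^2+2\ip{\theta_{\Phi'},D''}$. Finally
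$$B(\xi_Y,\cdot)=\ip{\xi,D'+D''}+\ip{\Ad_{\Phi'}^{-1}\xi-\xi,D''}
=\ip{\xi,D},$$
which is (c).
\end{pf}

Let $P_{\rm reg}=\{\mu\in P:\cald(\mu)\neq0\}$. For $m\ge2$ and $x\in\liet$
put
$$E_m(x)=\sum_{\mu\in P_{\rm reg}}
\frac{e^{2\pi i\ip{x,\mu}}}{\cald(2\pi i\mu)^m}.$$
The series converges absolutely, since
$|\cald(\mu)|\ge\prod_i|\mu_i-\mu_{i+1}|$ on $P_{\rm reg}$. From now on a
{\em constant} is a number depending only on $n$, $d$ and $g$.

\begin{theorem}[Witten's formula]\label{t:vol}
Let $g\ge2$. For regular $\Lambda\in U\cap\liet_+$, the volume of $\mone$ is
a constant times $E_{2g-1}(\tc+\Lambda)$.
\end{theorem}

\begin{pf}
Put $t=c\exp\Lambda$ and
$\delta=\prod_{i<j}2\sin\pi(\Lambda_i-\Lambda_j)>0$. Then $\mone=Y_t/T$, and
$1-\Ad_t$ has determinant $\delta^2$ on $\liet^\perp$. Let $y\in Y_t$. If
$\xi$ is orthogonal to the image of $D$ at $y$, then $\xi_Y=0$ by (a) and
(c), so $\xi=0$ by Lemma \ref{l:free}. Thus $D$ is onto. Let $\nu$ be the
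density on $Y_t$ obtained by dividing the Riemannian density of $Y$ by that
of $G$.

Take orthonormal bases $(\xi_i)$ of $\liet^\perp$ and $(\zeta_j)$ of $\liet$.
Choose tangent vectors $e_j$ with $De_j=\zeta_j$, and complete the
$\zeta_{j,Y}$ to a basis of $\ker D$ by vectors $v_l$. The four families
$\xi_Y,\zeta_Y,v,e$ form a basis of $T_yY$. Since $D$ maps $(\xi_Y,e)$ to a
basis of $\lieg$ of volume $\delta^2$, our basis has Riemannian volume
$\delta^2\nu(\zeta_Y,v)$. By (b) and (c) the matrix of $B$, with its columns
reordered, is
$$\begin{array}{c|cccc}
 &\xi_Y&e&v&\zeta_Y\\ \hline
\xi_Y&1-\Ad_t&0&0&0\\
\zeta_Y&0&1&0&0\\
v&*&*&\omega_\Lambda(v_l,v_{l'})&0\\
e&*&*&*&-1
\end{array}$$
By (a), the absolute value of its determinant is the square of the volume of
the basis. Therefore
$$|\det\omega_\Lambda(v_l,v_{l'})|^{1/2}=\delta\,\nu(\zeta_Y,v).$$
The left side is the Liouville density evaluated on $v$. Integrating, we get
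$$\vol(T/Z)\,\vol\mone=\delta\int_{Y_t}\nu.$$

On the set of regular values of $\Phi$, the function $t\mapsto\int_{Y_t}\nu$
is continuous. Up to a constant it is the density $\phi$ of the image of Haar
probability measure under $\Phi$. We find $\phi$ by Frobenius's argument. By
Schur orthogonality, the mean of $pqp^{-1}q^{-1}$ acting on $V_\lambda$ is
the scalar $(\dim V_\lambda)^{-2}$. So the mean of
$\mathrm{tr}_{V_\lambda}\Phi$ is $(\dim V_\lambda)^{1-2g}$, and
$$\phi(t)=\sum_\lambda
\frac{\mathrm{tr}_{V_\lambda}(t)}{(\dim V_\lambda)^{2g-1}}.$$
With $\mu=\lambda+\rho$, Weyl's formulas read
$$\dim V_\lambda=\frac{\cald(\mu)}{\cald(\rho)},\qquad
i^{n_+}\delta\,\mathrm{tr}_{V_\lambda}(t)
=e^{-2\pi i\ip{\tc,\rho}}\sum_w\epsilon(w)e^{2\pi i\ip{\tc+\Lambda,w\mu}}.$$
The first shows that the series for $\phi$ converges uniformly, since
$2g-2\ge2$. Substituting both, and using
$\cald(w\mu)^{2g-1}=\epsilon(w)\cald(\mu)^{2g-1}$, we find that
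$\delta\,\phi(t)$ is a constant times $E_{2g-1}(\tc+\Lambda)$.
\end{pf}

\section{Lattice sums and intersection pairings}

In the next definition and lemma we allow $n=1$, when $\liet$ is a point.
Let $\calf_n$ be the space of germs at $0\in\liet\otimes\CC$ of the form
$f/\cald^m$, with $f$ holomorphic and $m\ge0$. A linear functional on
$\calf_n$ has {\em finite order} if, for each $m$, its value on $f/\cald^m$
depends on only finitely many Taylor coefficients of $f$. Let $P_r$ be the
set of classes in $P/rP$ whose coordinates are distinct modulo $r$, and put
$$\Sigma_rF=\sum_{\mu\in P_r}F(2\pi i\mu).$$

\begin{definition}
Let $x\in\liet$ be generic. A meromorphic function $F$ on $\liet\otimes\CC$
is {\em $(r,x)$-admissible} if
\begin{enumerate}
\item[(i)] $F$ has period $2\pi ir$ in each variable $X_j$;
\item[(ii)] $\cald_r^mF$ is entire for some $m$;
\item[(iii)] for each $\varepsilon>0$, the function $e^{-\ip{x,X}}F(X)$ is
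bounded on the set $K_\varepsilon$ where all the $X_i-X_j$ with $i\neq j$
have distance at least $\varepsilon$ from $2\pi ir\ZZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:res}
For each generic $x$ there is a functional $R_x$ of finite order on
$\calf_n$, depending only on the chamber of $x$, such that
$$\Sigma_rF=R_x(F)$$
for every $r$ and every $(r,x)$-admissible $F$. On holomorphic germs,
$R_x(f)=(-1)^{n-1}(n-1)!\,f(0)$.
\end{lemma}

\begin{pf}
For $n=1$ let $R_x$ be evaluation. For $n>1$ put $a=\lfloor x_n\rfloor$ and
$X'=(X_1,\dots,X_{n-1})$. For $j<n$ define
$$F_j(X')=\Res_{u=0}\ F(X',X_j+u)\,\frac{e^{-au}}{e^u-1},\qquad
x^j=(x_1,\dots,x_j+x_n,\dots,x_{n-1}).$$
The point $x^j$ is generic, and its chamber is determined by that of $x$.

Suppose that $F=f/\cald^m$. The pole at $u=0$ has order at most $m+1$.
Expanding in $u$ shows that $\cald(X')^{3m}F_j$ is holomorphic, and that each
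of its Taylor coefficients is a finite linear combination of those of $f$.
So we may define a functional of finite order recursively by
$$R_x(F)=-\sum_{j<n}R_{x^j}(F_j).$$
If $F$ is holomorphic then $F_j(X')=F(X',X_j)$, which gives the last
assertion.

Now let $F$ be $(r,x)$-admissible. We claim that $F_j$ is
$(r,x^j)$-admissible. Property (i) is clear, and (ii) follows from the same
expansion with $\cald_r$ in place of $\cald$. For (iii), let
$X'\in K_\varepsilon$ with $\varepsilon<1$, and compute the residue on the
circle $|u|=\varepsilon/2$. On this circle $(X',X_j+u)$ lies in
$K_{\varepsilon/2}$, and
$$\ip{x,(X',X_j+u)}=\ip{x^j,X'}+x_nu.$$
So the bound for $F$ gives the bound for $F_j$.

Fix integers $\mu_1=0,\mu_2,\dots,\mu_{n-1}$ which are distinct modulo $r$,
and put $X'=2\pi i(\mu_1,\dots,\mu_{n-1})$. The function
$$z\longmapsto F(X',z)\,\frac{e^{-az}}{e^z-1}$$
is meromorphic on the cylinder $\CC/2\pi ir\ZZ$. It decays exponentially at
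both ends, by (iii) and because $0<x_n-a<1$. Hence its residues sum to zero.
Its poles lie at the points $z=2\pi i\mu_n$ with $\mu_n\in\ZZ/r\ZZ$. If
$\mu_n\equiv\mu_j$ for some $j<n$, the residue is $F_j(X')$. Otherwise it is
$F(2\pi i\mu)$. Summing over $\mu_2,\dots,\mu_{n-1}$ modulo $r$ gives
$$\Sigma_rF=-\sum_{j<n}\Sigma_rF_j,$$
and by induction this is $R_x(F)$.
\end{pf}

Write $R=R_{\tc}$. The essential point is that $R$ does not depend on $r$.

\begin{cor}\label{c:sums}
Let $x\in\tc+U$.
\begin{enumerate}
\item[(a)] If $m\ge0$ and $rx-m\rho\in Q$, then
$\Sigma_r\bigl(e^{\ip{x,X}}/\cald_r^m\bigr)
=R\bigl(e^{\ip{x,X}}/\cald_r^m\bigr)$.
\item[(b)] If $m\ge2$, then $E_m(x)=R\bigl(e^{\ip{x,X}}/\cald^m\bigr)$.
\end{enumerate}
\end{cor}

\begin{pf}
(a) The function $e^{-\ip{\rho,X}/r}\cald_r$ has period $2\pi ir$ in each
variable, and $1/\cald_r$ is bounded on each $K_\varepsilon$. So
$e^{\ip{x,X}}/\cald_r^m$ is $(r,x)$-admissible.

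(b) Choose points $x(r)\in(m\rho+Q)/r$ tending to $x$ as $r\to\infty$, and
apply (a) to them for large $r$. The right side tends to
$R(e^{\ip{x,X}}/\cald^m)$, because $\cald/\cald_r\to1$ uniformly near $0$ and
$R$ has finite order. On the left, represent each element of $P_r$ by the
weight with $-r/2<\mu_i-\mu_{i+1}\le r/2$ for all $i$. For an integer $l$ not
divisible by $r$, the number $|2r\sin(\pi l/r)|$ is at least $1$, and it is
at least $|l|$ if $|l|\le r/2$. So the term indexed by $\mu$ is bounded by
$\prod_i|\mu_i-\mu_{i+1}|^{-m}$. By dominated convergence the left side tends
to $E_m(x)$.
\end{pf}

\begin{theorem}\label{t:pair}
There is a constant $C$ such that, for every $W$-invariant holomorphic germ
$f$,
$$\int_Me^\omega\kappa(f)
=C\,R\Bigl(\frac{e^{\ip{\tc,X}}f(X)}{\cald(X)^{2g-2}}\Bigr).$$
\end{theorem}

\begin{pf}
If $g=1$, the left side is $f(0)$, and we use the last assertion of Lemma
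\ref{l:res}.

Let $g\ge2$, and let $\Lambda\in U\cap\liet_+$ be regular. Each point
$\tc+w\Lambda$ lies in $\tc+U$, and
$E_{2g-1}(\tc+w\Lambda)=\epsilon(w)E_{2g-1}(\tc+\Lambda)$. Taking the
alternating sum over $W$ in Corollary \ref{c:sums}(b) gives
$$n!\,E_{2g-1}(\tc+\Lambda)
=R\bigl(e^{\ip{\tc,X}}H_\Lambda/\cald^{2g-2}\bigr).$$
By (\ref{e:pushvol}) and Theorem \ref{t:vol}, there is a constant $C$ for
which the theorem holds for all these functions $f=H_\Lambda$.

Let $\ell(f)$ be the difference of the two sides. It depends on finitely many
Taylor coefficients of $f$, so $\ell(H_\Lambda)$ is a polynomial in
$\Lambda$. This polynomial vanishes on an open set, so all its coefficients
vanish. That is, $\ell(\Alt(h)/\cald)=0$ for every polynomial $h$. Taking
$h=f\cald$ shows that $\ell(f)=0$ for every invariant polynomial $f$. Hence
$\ell=0$.
\end{pf}

\section{Application to the Verlinde formula}

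\subsection{The formula for $M(n,d)$}

\begin{definition}
Let $k\ge0$ be an integer and $r=k+n$. Put
$$\Delta(r)=\{\mu\in P_{\rm reg}\cap\liet_+:\mu_1-\mu_n<r\}.$$
For a dominant weight $\lambda$ and $\mu\in P$ put
$$S_{\lambda\mu}=\frac{i^{n_+}}{\sqrt n\,r^{(n-1)/2}}
\sum_{w\in W}\epsilon(w)e^{-2\pi i\ip{w(\lambda+\rho),\mu}/r}.$$
\end{definition}

In this notation the index $\mu$ already includes the shift by $\rho$. For
$\mu\in\Delta(r)$, Weyl's formulas give
\begin{equation}\label{e:S}
S_{0\mu}=\frac{1}{\sqrt n\,r^{(n-1)/2}}
\prod_{i<j}2\sin\frac{\pi(\mu_i-\mu_j)}{r},\qquad
\frac{S_{\lambda\mu}}{S_{0\mu}}=\chi_{V_\lambda}(-2\pi i\mu/r).
\end{equation}

\begin{theorem}\label{t:base}
Let $V$ be a representation of $G$ whose weights $\eta$ all satisfy
$\eta\in rU$ and $k\tc+\eta\in Q$. Then
\begin{equation}\label{e:base}
\int_Me^{k\omega}\Td(M)\,\kappa(\chi_V)=\sum_{\mu\in\Delta(r)}
\frac{e^{-2\pi i\ip{\mu-\rho,\tc}}\,\chi_V(-2\pi i\mu/r)}{S_{0\mu}^{2g-2}}.
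\end{equation}
\end{theorem}

\begin{pf}
By Lemma \ref{l:todd} the left side is
$$\int_Me^{r\omega}\kappa\bigl(\chi_V\,(\cald/\cald_1)^{2g-2}\bigr)
=r^N\int_Me^{\omega}\kappa\bigl(\chi_V(X/r)\,(\cald/\cald_r)^{2g-2}\bigr),$$
where we have divided each class of degree $2j$ by $r^j$. By Theorem
\ref{t:pair} this equals $Cr^NR(F)$, with
$$F(X)=\frac{e^{\ip{\tc,X}}\chi_V(X/r)}{\cald_r(X)^{2g-2}}
=\sum_\eta\frac{e^{\ip{\tc+\eta/r,X}}}{\cald_r(X)^{2g-2}}.$$
Corollary \ref{c:sums}(a) applies to every term, because $\eta/r\in U$ and
both $r\tc+\eta$ and $(2g-2)\rho$ lie in $Q$. Hence $R(F)=\Sigma_rF$.

The function $\mu\mapsto F(2\pi i\mu)$ is invariant under $W$ and under $rP$.
The group $W\ltimes rQ$ acts freely on the weights whose coordinates are
distinct modulo $r$, and $-\Delta(r)$ is a set of representatives. Since
$[P:Q]=n$, it follows that
$$\Sigma_rF=(n-1)!\sum_{\mu\in\Delta(r)}F(-2\pi i\mu).$$
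By (\ref{e:S}),
$$\cald_r(-2\pi i\mu)^{2g-2}=(-1)^{n_+(g-1)}\,n^{g-1}\,r^N\,S_{0\mu}^{2g-2}.$$
The powers of $r$ cancel. So the left side of (\ref{e:base}) is $C'$ times
the right side, for a constant $C'$ independent of $k$ and $V$.

To find $C'$, take $k=0$ and $V$ trivial. The left side is $1$ by Lemma
\ref{l:todd}. On the right, $\Delta(n)=\{\rho\}$. Moreover $S_{0\rho}=1$,
since $\prod_{i<j}2\sin(\pi(j-i)/n)$ is the product of the distances between
the $n$-th roots of unity, which is $n^{n/2}$. Hence $C'=1$.
\end{pf}

When $V$ is trivial and $n$ divides $k$, this is the usual Verlinde formula
for $M(n,d)$.

\subsection{The formula for $\mb$}

\begin{theorem}[Verlinde formula for parabolic bundles]\label{t:main}
Let $\bfl\in\bfu$ and let $k$ be a positive integer. Suppose that each
$\lambda^{(s)}=k\Lambda^{(s)}$ is a weight and that
\begin{equation}\label{e:int}
k\tc+\sum_s\lambda^{(s)}\in Q.
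\end{equation}
Then, with $r=k+n$,
$$\int_{\mb}e^{k\omega_\bfl}\Td(\mb)=\sum_{\mu\in\Delta(r)}
\frac{e^{-2\pi i\ip{\mu-\rho,\tc}}\prod_{s=1}^bS_{\lambda^{(s)}\mu}}
{S_{0\mu}^{2g-2+b}}.$$
\end{theorem}

\begin{pf}
Let $V=\bigotimes_sV_{\lambda^{(s)}}$. Its weights are congruent to
$\sum_s\lambda^{(s)}$ modulo $Q$, and they lie in the convex hull of the
points $\sum_sw_s\lambda^{(s)}$. Since $U$ is convex and contains $0$, this
hull is contained in $kU\subset rU$. So Theorem \ref{t:base} applies to $V$.
Combine it with (\ref{e:pushrr}) and (\ref{e:S}).
\end{pf}

By the Riemann-Roch theorem, the left side equals
$\sum_j(-1)^j\dim H^j(\mb,L)$ for any holomorphic line bundle $L$ with
$c_1(L)=k[\omega_\bfl]$. When $n$ divides $k$, the case $b=1$ is Theorem 4.13
of \cite{J2}, and the general case is Theorem 4.21 there. The
$\Lambda^{(s)}$ need not be regular, so partial flags are included.

\begin{rem}
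When $n$ divides $k$, condition (\ref{e:int}) says that
$\sum_s\lambda^{(s)}\in Q$. This condition is not written out in \cite{J2},
but nothing is lost by imposing it.

For $g\ge2$ it is forced by the existence of $L$. The group $H^2(M,\ZZ)$ is
generated by $n[\omega]$. The restriction of a universal bundle to
$M\times\{\mathrm{pt}\}$ has first Chern class $an[\omega]$, with $a$ prime
to $n$ \cite{R}. Pull back to the product over $M$ of $b$ copies of its full
flag bundle, with Chern roots $e_i^{(s)}$. There
$k[\omega_\bfl]=k[\omega]\pm\sum_{s,i}\lambda_i^{(s)}e_i^{(s)}$, where the
coordinates of each $\lambda^{(s)}$ sum to zero. Modulo integral classes this
is $\pm(\sum_s\lambda_n^{(s)})\,an[\omega]$. It is integral only if
$\sum_s\lambda_n^{(s)}\in\ZZ$, which means that $\sum_s\lambda^{(s)}\in Q$.

For $g=1$ the formula is false without the condition. Its left side is
$\dim V$. Its right side is a multiple of a sum over the regular classes in
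$P/rQ$. This sum vanishes, because translation by $rP$ multiplies the summand
by a nontrivial character.
\end{rem}

\end{document}
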